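\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp thresholds for the BGK model near vacuum]{Sharp thresholds for uniqueness and dispersion in the Boltzmann-BGK model near vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Boltzmann-BGK model in $\R^3$ with collision frequency $\rho^\alpha T^\beta$, where $\alpha>0$ and $\beta\ge0$, and set $\kappa=3\alpha+2\beta$. Park and Yun proved global existence and uniqueness near vacuum for $\alpha\in(1/3,1]$, $\beta\in[0,1]$ and $\kappa\ge2$. We show that uniqueness for all small, rapidly decaying data holds if and only if $\kappa\ge2$. For every $\kappa<2$, we construct arbitrarily small, continuous, compactly supported data with two bounded solutions. Global existence and scattering hold in the larger range $\kappa>1$, with optimal decay rates and with uniqueness for an open dense set of data. This range is sharp for solutions to stay close to free transport. Finally, for $\alpha<1/3$ and $3\alpha\le2\beta\le5\alpha$, we obtain global solutions without any smallness assumption.
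\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the model of Bhatnagar, Gross and Krook \cite{BGK}, the collisions in a rarefied gas are represented by relaxation towards local equilibrium. The density $f(t,x,v)\ge0$ of particles with position $x\in\R^3$ and velocity $v\in\R^3$ solves
\begin{equation}\label{BGK}
\partial_tf+v\cdot\nabla_xf=Q(f):=\nu(f)(\M(f)-f),\qquad f(0)=f_0.
\end{equation}
The density, bulk velocity and temperature are determined by
\[
\rho=\int f\,dv,\qquad \rho U=\int vf\,dv,\qquad 3\rho T=\int|v-U|^2f\,dv,
\]
and the local Maxwellian and the collision frequency are
\[
\M(f)=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-U|^2}{2T}\Big),\qquad \nu(f)=\rho^\alpha T^\beta .
\]
Both are set to zero where $\rho=0$. The moments of $Q(f)$ against $1$, $v$ and $|v|^2$ vanish. Throughout the paper,
\[
\alpha>0,\qquad\beta\ge0,\qquad\kappa=3\alpha+2\beta.
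\]

Park and Yun \cite{PY} recently proved that \eqref{BGK} has a unique global solution for small data, with no lower bound on $\rho$ or $T$, provided that $1/3<\alpha\le1$, $\beta\le1$ and $\kappa\ge2$. We determine which of these restrictions are necessary.

\subsection{Main results} We use the following notation.
\begin{itemize}
\item $C$ and $c$ are positive constants that depend only on the fixed exponents, unless stated otherwise. Suprema are essential suprema.
\item $\la v\ra=(1+|v|^2)^{1/2}$, $\theta=\sqrt T$, and $f^\sharp(t,x,v)=f(t,x+tv,v)$.
\item $L^1_2=L^1(\R^6;\la v\ra^2dxdv)$.
\item The exponents $r,q$ always satisfy $3<r\le q$ and $q>\max(5,\kappa/\alpha)$. We put
\[
\omega(x,v)=\max\big\{(1+|x|^2+|v|^2)^{r/2},\la v\ra^q\big\},\qquad\|g\|=\sup_{x,v}\omega|g|.
\]
Thus $\|f^\sharp(t)\|$ is the larger of the norms $\|f(t)\|_{W_r}$ and $\|f(t)\|_{w_q}$ of \cite{PY}.
\item With $r_*=r$ if $r>5$, and $r_*=3$ if $r\le5$, the decay exponents are
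\[
\lambda_0=\min\Big\{\kappa,\frac{r_*(\alpha q-\kappa)}{q-r_*}\Big\},\qquad\lambda=\lambda_0-\frac{(r-r_*)q}{q-3}.
\]
The main case is $r=q$. Then the first fraction is read as $+\infty$, and $\lambda=\lambda_0=\kappa$.
\end{itemize}

\begin{definition}
A mild solution of \eqref{BGK} on $I=[0,t_*)$ is a function $f\ge0$ such that $\|f^\sharp(t)\|$ is locally bounded on $I$ and
\[
f^\sharp(t)=f_0+\int_0^tQ(f)^\sharp(s)\,ds\quad\text{a.e. in }\R^6,\text{ for each }t\in I.
\]
If $f_0\in L^1_2$, we also require $\|f(t)\|_{L^1_2}$ to be locally bounded. This is automatic if $r>8$.
\end{definition}

By Lemma \ref{lem:disp} below, the collision frequency of a mild solution is bounded on compact time intervals. Hence, if $f_0\in L^1_2$, every mild solution belongs to $C(I;L^1_2)$ and conserves mass, momentum and energy.

\begin{theorem}\label{thm:main}
Let $\kappa>1$, and let $r,q$ be such that $\lambda>1$; for instance, let $r=q$. There is $\ve_0>0$ such that every $f_0\ge0$ with $\ve:=\|f_0\|\le\ve_0$ has a global mild solution with the following properties.
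\begin{itemize}
\item It stays close to free transport: for all $t\ge0$,
\begin{equation}\label{close}
f^\sharp(t)\ge\tfrac12f_0,\qquad\|f^\sharp(t)\|\le2\ve,\qquad\|f^\sharp(t)-f_0\|\le C\ve^{1+\alpha}.
\end{equation}
\item The collision frequency decays, and there is a scattering state $f_\infty$:
\begin{equation}\label{rates}
\nu(f)(t,x)\le C\ve^\alpha\la t\ra^{-\lambda_0},\qquad\|f^\sharp(t)-f_\infty\|\le C\ve^{1+\alpha}\la t\ra^{1-\lambda}.
\end{equation}
\end{itemize}
It is the only mild solution if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\kappa\ge2$, $q\ge(\kappa+2)/\alpha$ and $f_0\in L^1_2$;
\item[(b)] $\omega f_0$ is bounded below by a positive constant.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{PY}. Indeed, one may assume $r\le q$ there, since otherwise $q$ can be replaced by $r$. For $r>5$, the hypotheses of \cite{PY} give $\lambda\ge3\alpha-6\beta/(q-3)>1$. For $r\le5$, their upper bound on $r$ is equivalent to $\lambda>1$. They also imply (a).

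The restriction $\alpha>1/3$ has disappeared, and existence extends from $\kappa\ge2$ to $\kappa>1$. For $r=q$, the decay exponent $3\alpha-6\beta/(q-3)$ of \cite{PY} is replaced by $3\alpha+2\beta$. Condition (b) defines an open dense subset of the nonnegative data, so one might expect uniqueness for all data in the whole range. Our principal result shows that this is false.

\begin{theorem}\label{thm:non}
Let $\kappa<2$. There is a nonnegative $\phi\in C_c(\R^6)$, depending only on $\alpha$ and $\beta$, with the following property. For any $r,q$ and all sufficiently small $\ve>0$, the datum $\ve\phi$ has two mild solutions on $[0,1)$ that do not coincide on any interval $[0,t]$, $t>0$. If $\kappa>1$, both solutions are global and satisfy \eqref{close} and \eqref{rates}.
\end{theorem}

Thus $\kappa\ge2$ is exactly the range in which uniqueness holds for all small, rapidly decaying data. The other threshold is sharp in the following sense.

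\begin{theorem}\label{thm:sharp}
Let $r=q$ and $f_0=\ve\mathbf 1_{\{|x|\le1,\,|v|\le2\}}$. If $\kappa\le1$, then for every $\ve>0$, any global mild solution satisfies $\sup_t\|f^\sharp(t)-f_0\|\ge c\ve$. In particular, \eqref{close} fails for small $\ve$. If $\kappa>1$ and $\ve$ is small, both rates in \eqref{rates} are attained.
\end{theorem}

Our last result removes the smallness assumption for a set of exponents that meets each of the regimes $\kappa\le1$, $1<\kappa<2$ and $\kappa\ge2$.

\begin{theorem}\label{thm:large}
Let $\alpha<1/3$, $3\alpha\le2\beta\le5\alpha$ and $r=q$. Every nonnegative $f_0\in L^1_2$ with $\|f_0\|<\infty$ has a global mild solution. It is unique under condition {\rm(a)} or {\rm(b)} of Theorem \ref{thm:main}.
\end{theorem}

For example, with $\nu=\rho^{3/10}T^{3/5}$, every bounded, compactly supported $f_0\ge0$ has a unique global solution in the class $r=q=14$.

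We do not decide whether global mild solutions exist for the exponents with $\kappa\le1$ that are not covered by Theorem \ref{thm:large}. For $\kappa<1$, this is a large data problem. Indeed, if $f$ is a solution, then so is $Af(Bt,x,v/B)$ with $B^{1-\kappa}=A^\alpha$, and letting $A\to0$ makes any datum small. We also do not treat $\alpha=0$, where $Q$ is homogeneous of degree one and smallness plays no role.

\subsection{Key challenges} We describe the main points informally.

\noindent$\bullet$ \textbf{Cooling by dispersion.} In a freely expanding gas, $\rho\sim t^{-3}$ and $T\sim t^{-2}$, so that $\nu\sim t^{-\kappa}$. Weighted upper bounds on $f$ do not control $T$ itself. They do give the corresponding decay of the products $\rho\theta^{j-3}$, and $\nu$ is a power of such a product. Since uniqueness fails for $\kappa<2$, we replace the Picard iteration by a compactness argument.

\noindent$\bullet$ \textbf{Two sliding bodies of cold gas.} The datum in Theorem \ref{thm:non} consists of two convex cylinders of gas that touch along a line and slide in opposite directions. At distance $h$ from the initial contact in space-time, their thermal speed is $\sigma=h^b$, with $b$ large, and their density is $\sigma^3$. We ignore powers of $h$ that do not grow with $b$. Then a transverse speed slightly above $\sigma$ is needed to cross the gap.

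In one solution, almost no particles cross. Suppose instead that particles from the opposite body make up a fraction $\sigma^2$ of the density. Their relative velocity is of order one, so they raise the temperature enough for the re-emitted particles to cross. The fraction re-emitted is $\nu\sim\sigma^\kappa$. This exchange sustains itself if $\sigma^\kappa\gg\sigma^2$, that is, if $\kappa<2$. We turn the two scenarios into two disjoint convex sets, each invariant under the Duhamel map.

\noindent$\bullet$ \textbf{Large data.} In the norm $L^\infty_xL^{1/\alpha}_v$, the velocity integral in Duhamel's formula becomes a spatial integral. In the range of Theorem \ref{thm:large}, this integral is controlled by mass and energy, and the estimate becomes linear.

\subsection{Literature review}
For constant $\nu$, global weak solutions were constructed by Perthame \cite{P}, by means of velocity averaging \cite{GLPS}. Our compactness argument follows the same idea. Weighted $L^\infty$ bounds for $\M(f)$ are due to Perthame and Pulvirenti \cite{PP}, and their $L^p$ versions to Zhang and Hu \cite{ZH}. Uniqueness was proved in \cite{PP} and, in the whole space, by Mischler \cite{Mi}, under lower bounds on the data. Condition (b) is of that type.

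For variable $\nu$, solutions near equilibrium or with small relative entropy were studied in \cite{Y,CKP,BKLY}. For large data and a physical collision frequency, renormalized solutions were obtained by Yun \cite{Y2}, as reported in \cite{PY}, and by Choi and Song \cite{CS} in a slab. The work closest to ours is \cite{PY}. We take from it the transported weight, the splitting in Lemma \ref{lem:Max}, the treatment of $r\le5$, and the cancellation that gives uniqueness under (a).

The near-vacuum theory of the Boltzmann equation goes back to Illner and Shinbrot \cite{IS}; see \cite{BGGL} for scattering. Ill-posedness of the BGK model, in the sense that solutions instantly leave exponentially weighted spaces, was shown in \cite{LPY,LPSY}. Nonuniqueness of renormalized solutions of the periodic hard-sphere Boltzmann equation has been announced in \cite{O}. We know of no earlier example of nonuniqueness for \eqref{BGK}.

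\medskip
Section \ref{S2} contains the dispersive estimates, Section \ref{S3} the fixed point principle, and Section \ref{S4} the uniqueness criteria. The two invariant sets are constructed in Section \ref{S5}. The theorems are proved in Section \ref{S6}.

\section{A priori estimates}\label{S2}
Let $g(v)\ge0$ be bounded and nonzero, with finite second moment, and let $\rho,U,T$ be its macroscopic fields. Chebyshev's inequality gives
\begin{equation}\label{half}
\int_{|v-U|\le\sqrt6\,\theta}g\,dv\ge\frac\rho2.
\end{equation}
If $V\in\R^3$ and $R^2=|U-V|^2+3T$, then $\rho R^2=\int|v-V|^2g\,dv$. The ball $|v-V|<R/2$ contributes at most $\rho R^2/4$, so
\begin{equation}\label{tail}
\rho R^2\le\frac43\int_{|v-V|\ge R/2}|v-V|^2g\,dv.
\end{equation}
We write $w=(v-U)/\theta$ and $\widetilde\M(g)=(1+|w|^2)\M(g)$. The next lemma is a version of estimates in \cite{PP,PY}.

\begin{lemma}\label{lem:Max}
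Let $m(v)=(a^2+|v-V|^2)^{1/2}$ with $a>0$, and suppose that $g\le m^{-j}$ for some $j>0$. Then
\[
m(v)^j\widetilde\M(g)(v)\le C\rho\theta^{-3}(m(U)+\theta)^j\le C(1+\rho\theta^{j-3}).
\]
If $j>5$, then $\rho\theta^{j-3}\le C$. The constants depend only on $j$.
\end{lemma}
\begin{proof}
The first inequality follows from $m(v)\le m(U)+\theta|w|$. The second is clear if $m(U)\le5\theta$. Otherwise, $m\ge m(U)/2$ on the ball in \eqref{half}, so $\rho\le C\theta^3m(U)^{-j}$. For $j>5$, \eqref{tail} gives $\rho R^2\le CR^{5-j}$, and $\theta\le R$.
\end{proof}

\begin{lemma}\label{lem:disp}
Let $f\ge0$ and $X=\|f^\sharp(t)\|<\infty$. Then, at time $t$,
\begin{equation}\label{disp}
\nu(f)\le CX^\alpha\la t\ra^{-\lambda_0},\qquad\|\widetilde\M(f)^\sharp(t)\|\le CX\la t\ra^{\lambda_0-\lambda}.
\end{equation}
Moreover, if $0\le g\le X\la v\ra^{-q}$, then
\begin{equation}\label{vac}
\nu(g)\le CX^{\frac{2\beta}{q-3}}\rho^{\alpha-\frac{2\beta}{q-3}},
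\end{equation}
and the exponent of $\rho$ is positive.
\end{lemma}
\begin{proof}
By homogeneity, take $X=1$. Lemma \ref{lem:Max} with $m=\la v\ra$ gives
\[
\rho\theta^{q-3}\le C,\qquad\la v\ra^q\widetilde\M\le C.
\]
The first bound implies \eqref{vac}, because $q>\kappa/\alpha=3+2\beta/\alpha$. Next, we have
\[
1+|x-tv|^2+|v|^2=\la t\ra^2m(v)^2,\qquad\text{with }V=\frac{tx}{\la t\ra^2},\quad a^2=\frac1{\la t\ra^2}+\frac{|x|^2}{\la t\ra^4}.
\]
Thus $\la t\ra^rf\le m^{-r}$. Integration gives $\rho\le C\la t\ra^{-r}a^{3-r}\le C\la t\ra^{-3}$. If $r>5$, Lemma \ref{lem:Max} also gives $\rho\theta^{r-3}\le C\la t\ra^{-r}$. Since $\log(\rho\theta^{j-3})$ is affine in $j$, interpolation between $j=3$, $r_*$ and $q$ yields
\begin{equation}\label{interp}
\rho\theta^{j-3}\le C\la t\ra^{-\min\{j,\ r_*(q-j)/(q-r_*)\}},\qquad3\le j<q.
\end{equation}
As $\nu=(\rho\theta^{\kappa/\alpha-3})^\alpha$, the choice $j=\kappa/\alpha$ proves the first estimate in \eqref{disp}. Finally, Lemma \ref{lem:Max} gives
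\[
(1+|x-tv|^2+|v|^2)^{r/2}\widetilde\M(f)\le C(1+\la t\ra^r\rho\theta^{r-3}).
\]
The right side is bounded if $r>5$. If $r\le5$, it is at most $C\la t\ra^{(r-3)q/(q-3)}$, by \eqref{interp} with $j=r$.
\end{proof}

\section{The solution space and a fixed point principle}\label{S3}
Let $f_0\ge0$ and $\|f_0\|\le\ve$. Define the Duhamel map $\T$ by
\begin{equation}\label{Duh}
(\T f)^\sharp(t)=e^{-\int_0^t\nu(f)^\sharp d\tau}f_0+\int_0^te^{-\int_s^t\nu(f)^\sharp d\tau}\big(\nu(f)\M(f)\big)^\sharp(s)\,ds.
\end{equation}
The mild formulation of \eqref{BGK} is equivalent to $f=\T f$. By Lemma \ref{lem:disp}, there is $C_0$ such that $\|f^\sharp(t)\|\le2\ve$ implies
\begin{equation}\label{C0}
\nu(f)\le C_0\ve^\alpha\la t\ra^{-\lambda_0},\qquad\|(\nu(f)\M(f))^\sharp(t)\|\le C_0\ve^{1+\alpha}\la t\ra^{-\lambda}.
\end{equation}
We work on an interval $I=[0,t_*)$, possibly unbounded, for which
\begin{equation}\label{small}
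C_0\ve^\alpha\int_I\la t\ra^{-\lambda}dt\le\frac12.
\end{equation}
Since $\lambda\le\lambda_0$, the exponential factors in \eqref{Duh} then lie in $[1/2,1]$.

\begin{definition}
The solution space $\K$ consists of the measurable functions $f$ on $I\times\R^6$ with $\frac12f_0\le f^\sharp\le2\ve/\omega$ almost everywhere.
\end{definition}

\begin{proposition}\label{prop:fix}
Assume \eqref{small}. Then $\T\K\subset\K$. If $\K'\subset\K$ is nonempty, convex, closed under a.e.\ convergence and invariant under $\T$, then $\K'$ contains a fixed point of $\T$. In particular, $\K$ contains a mild solution.
\end{proposition}
\begin{proof}
The inclusion follows from \eqref{Duh}--\eqref{small}. Moreover, every $F\in\T\K$ satisfies
\begin{equation}\label{transp}
|(\partial_t+v\cdot\nabla_x)F|\le3C_0\ve^{1+\alpha}\la t\ra^{-\lambda}.
\end{equation}
Let $\K''$ be the set of $F\in\K'$ that satisfy \eqref{transp} in distributions. It is nonempty and invariant. It is also convex, closed and bounded in $L^2(I\times\R^6;e^{-t}dtdxdv)$, since $r>3$. Hence it is compact and metrizable in the weak topology.

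Let $f_n\rightharpoonup f$ in $\K''$. We use the averaging lemma \cite{GLPS}: if $f_n$ and $(\partial_t+v\cdot\nabla_x)f_n$ are bounded in $L^2_{\rm loc}$, then $\int f_n\psi\,dv$ is relatively compact in $L^2_{\rm loc}$ for each $\psi\in C_c^\infty(\R^3)$. Since $f_n\le2\ve\la v\ra^{-q}$ with $q>5$, the moments of $f_n$ of order at most two converge to those of $f$, almost everywhere along a subsequence.

Where $\rho_f>0$, we have $T_f>0$, so $\nu(f_n)\to\nu(f)$ and $\M(f_n)\to\M(f)$. Where $\rho_f=0$, we have $\nu(f_n)\to0$ by \eqref{vac}, while $\M(f_n)$ stays bounded. Dominated convergence gives $\T f_n\to\T f$ in the above $L^2$ space. Thus $\T$ is weakly continuous on $\K''$, and the Schauder--Tychonoff theorem gives a fixed point.

For the last assertion, take $\K'=\K$ if $f_0\notin L^1_2$. Otherwise, take the set of $f\in\K$ with $\sup_t\|f(t)\|_{L^1_2}\le2\|f_0\|_{L^1_2}$. It contains $f_0(x-tv,v)$. It is invariant by \eqref{small}, because $\M(f)$ and $f$ have the same local mass and energy.
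\end{proof}

\section{Lipschitz estimates for the relaxation operator}\label{S4}

\begin{proposition}\label{prop:uniq}
Let $f_0\ge0$ and $\|f_0\|<\infty$. Under condition {\rm(a)} or {\rm(b)} of Theorem \ref{thm:main}, there is at most one mild solution on any interval $[0,t_*)$.
\end{proposition}
\begin{proof}
Let $f_1,f_2$ be two solutions. We work on a compact time interval, and allow the constants to depend on this interval and on $f_1,f_2$. Put $k=f_2-f_1$ and $g=f_1+\tau k$, where $0<\tau<1$. Fix $(t,x)$ at which $f_1$ and $f_2$ do not both vanish identically in $v$. The fields of $g$ satisfy
\[
\frac{\partial_\tau\rho}\rho=\frac1\rho\int k\,dv,\qquad
\frac{\partial_\tau U}\theta=\frac1\rho\int wk\,dv,\qquad
\frac{\partial_\tau T}T=\frac1\rho\int\Big(\frac{|w|^2}3-1\Big)k\,dv.
\]
Differentiating $\log\nu$ and $\log\M$, we obtain
\begin{equation}\label{dQ}
|\partial_\tau Q(g)|\le\nu(g)|k|+C\nu(g)\big(\widetilde\M(g)+g\big)J,\qquad J=\frac1\rho\int(1+|w|^2)|k|\,dv.
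\end{equation}
By \eqref{vac}, $Q(g)$ is continuous up to $\tau=0$ and $\tau=1$.

\noindent$\bullet$ \textbf{Condition (a).} This is the argument of \cite{PY}. Put $S=\la U\ra+\theta$. Then
\[
1+|w|^2\le C\la v\ra^2S^2/T,\qquad\int\la v\ra^2(\widetilde\M(g)+g)\,dv\le C\rho S^2.
\]
Since $\kappa\ge2$ and $\kappa+2\le\alpha q$, Lemma \ref{lem:Max} gives
\[
\nu(g)S^4/T=(\rho\theta^{-3})^\alpha\theta^{\kappa-2}S^4\le(\rho\theta^{-3}S^q)^\alpha\le C.
\]
Integrating \eqref{dQ}, we find $\|Q(f_2)-Q(f_1)\|_{L^1_2}\le C\|k\|_{L^1_2}$.

\noindent$\bullet$ \textbf{Condition (b).} By \eqref{Duh}, $f_i^\sharp\ge cf_0\ge c/\omega$. Hence $|k|\le C\|k^\sharp\|g$. Since $\int(1+|w|^2)g\,dv=4\rho$, it follows that $J\le C\|k^\sharp\|$. Now \eqref{dQ} and \eqref{disp} give $\|(Q(f_2)-Q(f_1))^\sharp\|\le C\|k^\sharp\|$.

In both cases, Gronwall's inequality gives $k=0$.
\end{proof}

\section{Construction of two disjoint invariant sets}\label{S5}
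In this section, $\kappa<2$. Thus $\alpha<1$, $\beta<1$, and
\[
\mu:=\frac{3\alpha}{1-\beta}\in(0,2).
\]

\subsection{Parameters and initial datum}
We choose $b$, $p$, $r$, $\ve$ and a time $t_0$, in this order. Put
\[
\gamma_1=(3+\mu)b-\frac3{1-\beta},\qquad d=\frac{\gamma_1-3b-3}2.
\]
Fix $b=b(\alpha,\beta)$ so large that
\begin{gather}
\alpha b\ge2,\qquad3b+4\le\gamma_1\le5b-8,\label{b1}\\
(3b+1)(1+\alpha)+b+6+(2\beta-1)u\le5b-8\quad\text{for }u\in\{d,\,b-2\}.\label{b2}
\end{gather}
This is possible because the left side of \eqref{b2} equals $(4+\mu/2)b+O(1)$ for $u=d$, and $(3+\kappa)b+O(1)$ for $u=b-2$. Note that $b\ge6$ and $d\ge1/2$.

The inequality
\begin{equation}\label{gam}
(1+\alpha-\beta)\max\{3b,\ \gamma-1-2b\}\ge(1-\beta)\gamma+3
\end{equation}
holds for $\gamma=\gamma_1$ by the definition of $\gamma_1$. It also holds for all large $\gamma$, because $\alpha>0$. Fix such a value $\gamma_2\ge5b$, and put $p=\gamma_2$. Then fix any $r=q\ge bp^2+5$. In particular, $2\beta/(r-3)\le\alpha/2$.

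Let $\ee=(0,1,0)$ and $\bar x=(x_1,x_2)$. The two bodies are
\[
\Omega_\pm=\{x\in\R^3:|\bar x|^{b-1}\le\pm x_1\}.
\]
They lie in $\{|\bar x|\le1\}$ and meet along the $x_3$-axis. Set $\phi=0$ where $\bar x=0$, and elsewhere
\begin{equation}\label{phi}
\phi(x,v)=|\bar x|\,(1-|x_3|)_+\sum_\pm\mathbf 1_{\Omega_\pm}(x)\Big(1-\frac{|\bar x|^{b-1}}{|x_1|}\Big)\Big(1-\frac{|v\mp\ee|}{|\bar x|^b}\Big)_+.
\end{equation}
Then $\phi\in C_c(\R^6)$ and $0\le\phi\le1$. We take $f_0=3^{-r}\ve\phi$, so that $\|f_0\|\le\ve$. Let $I=[0,\infty)$ if $\kappa>1$, and $I=[0,1)$ otherwise. Condition \eqref{small} holds for small $\ve$.

The rotation by $\pi$ about the third axis preserves $f_0$ and exchanges the signs $\pm$. It therefore suffices to prove each estimate for one sign.

\subsection{Upper barriers}
For $\gamma\in\{\gamma_1,\gamma_2\}$ and $0<h\le1$, define $\ell_h(v)=h^b+\min_\pm|v\mp\ee|$ and
\[
B_h(y,v)=\sum_\pm\Big(\frac{h^b}{h^b+|v\mp\ee|+\dist(y,\Omega_\pm)}\Big)^p+\frac{h^\gamma}{\ell_h(v)^3}.
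\]
Since $3b\le\gamma\le p$, we have
\begin{equation}\label{mono}
B_h\le B_{h'}\le(h'/h)^{bp}B_h\qquad\text{for }h\le h'\le1.
\end{equation}
The function $H=|\bar x|+t(1+|v|)$ is nondecreasing along free trajectories. Let
\[
\K_\gamma=\{f\in\K:\ f(t,x,v)\le2\ve B_H(x-tv,v)\text{ a.e. on }\{H\le1\}\}.
\]
If $f_0(y,v)>0$ with $y=x-tv$, then $y\in\Omega_\pm$ and $|v\mp\ee|\le|\bar y|^b\le H^b$ for one of the signs. In that case $B_H\ge2^{-p}$. Hence
\begin{equation}\label{init}
f_0(x-tv,v)\le\ve B_H(x-tv,v)\qquad\text{on }\{H\le1\}.
\end{equation}
In particular, $\K_\gamma$ is nonempty.

\begin{proposition}\label{prop:upper}
If $\ve$ is sufficiently small, then $\T\K_\gamma\subset\K_\gamma$ for $\gamma\in\{\gamma_1,\gamma_2\}$.
\end{proposition}
\begin{proof}
Let $f\in\K_\gamma$, and fix $(t,x)$ with $0<h:=|\bar x|+t\le1$. Write
\[
\sigma=h^b,\quad\eta=h^{\gamma-1},\quad\ell=\ell_h,\quad B(v)=B_h(x-tv,v),\quad g(v)=\frac h\ve f(t,x,v).
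\]
We claim that, with $C$ independent of $\ve$ and $h$,
\begin{equation}\label{claim}
\nu(g)\M(g)\le Ch^2B.
\end{equation}
Since $1+\alpha\le2$, the claim and \eqref{mono} give $\nu(f)\M(f)\le C\ve^{1+\alpha}B_H$ on $\{H\le1\}$. The function $B_H(x-tv,v)$ is nondecreasing along free trajectories. So \eqref{Duh} and \eqref{init} yield $\T f\le(\ve+C\ve^{1+\alpha})B_H$ on $\{H\le1\}$, which proves the proposition.

It remains to prove \eqref{claim}. In the rest of the proof, $\rho,U,T$ are the fields of $g$, and we may assume $\rho>0$.

\noindent$\bullet$ \textbf{Step 1: a bound at all velocities.} Let $\delta=1/(bp)$. If $1+|v|\le h^{-\delta}$, then $H\le h^{1-\delta}\le1$, and $B_H\le h^{-1}B_h$ by \eqref{mono}. For the other velocities, $\la v\ra^{-r}\le Ch^\gamma\ell(v)^{-3}$, because $\delta(r-3)\ge p\ge\gamma$. Therefore
\begin{equation}\label{gB}
g\le C\min\{B,\la v\ra^{-r}\}.
\end{equation}

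\noindent$\bullet$ \textbf{Step 2: one of the bodies is negligible.} Let $D_\pm=\dist(x\mp t\ee,\Omega_\pm)$. Then $D_\pm\le h\le1$. The function $|\bar y|^{b-1}\mp y_1$ is nonpositive on $\Omega_\pm$ and $b$-Lipschitz on $\{|\bar y|\le1\}$. We evaluate it at $y=x\mp t\ee$ and add the two inequalities:
\[
b(D_++D_-)\ge|(x_1,x_2-t)|^{b-1}+|(x_1,x_2+t)|^{b-1}\ge(h/2)^{b-1}.
\]
By symmetry, we may assume that $D_-\ge(h/2)^{b-1}/(2b)$. Since $t\le1$, the quantities $|v\mp\ee|+\dist(x-tv,\Omega_\pm)$ and $|v\mp\ee|+D_\pm$ are comparable within a factor of two. The term of $B$ that corresponds to $\Omega_-$ is thus at most $Ch^p\la v\ra^{-p}\le Ch^\gamma\ell^{-3}$. Hence
\begin{equation}\label{split}
g(v)\le C\Gamma(|v-\ee|)+CN(v),
\end{equation}
where
\[
\Gamma(s)=\Big(\frac\sigma{\sigma+D_++s}\Big)^p,\qquad N=\min\{h^\gamma\ell^{-3},\la v\ra^{-r}\}.
\]
We also have $\Gamma(|v-\ee|)\le CB(v)$. Splitting the integral at $|v|=h^{-1/2}$, we find
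\begin{equation}\label{noise}
\int\la v\ra^2N\,dv\le Ch^\gamma\big(\log(1/h)+h^{-1}\big)+Ch^{(r-5)/2}\le C\eta.
\end{equation}
Together with \eqref{vac} and \eqref{b1}, this gives
\begin{equation}\label{rhonu}
\rho\le C(\sigma^3+\eta)\le Ch^{3b},\qquad\nu(g)\le C\rho^{\alpha/2}\le Ch^2.
\end{equation}

\noindent$\bullet$ \textbf{Step 3: the case $\theta\le\ell(U)/10$.} Each term of $B$ is a multiple of $m(v)^{-j}$, where $j\le p$, $m$ is $2$-Lipschitz, and $m\ge\ell$. Hence $B(v)\le2^pB(U)$ for $|v-U|\le\ell(U)/4$. By \eqref{half} and \eqref{gB}, $\rho\theta^{-3}\le CB(U)$. For the same reason, for all $v$,
\[
B(U)\le\big(1+2|v-U|/\ell(U)\big)^pB(v)\le(1+|w|)^pB(v).
\]
Thus $\M(g)\le CB$, and \eqref{claim} follows from \eqref{rhonu}.

\noindent$\bullet$ \textbf{Step 4: the case $\theta>\ell(U)/10$.} Let $R^2=|U-\ee|^2+3T$. We have
\begin{equation}\label{alt}
\rho\le C\Gamma(R)R^3+C\eta R^{-2}.
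\end{equation}
For $R\ge\sigma+D_+$, this follows from \eqref{tail}, \eqref{split} and \eqref{noise}. For $R<\sigma+D_+\le2$, \eqref{half} gives $\rho\le C\Gamma(0)\theta^3+C\eta$, and $\Gamma(0)\le2^p\Gamma(R)$.

If $R\ge1$, then $\Gamma(R)R^5\le\sigma^p\le\eta$. So \eqref{alt} leaves two possibilities.

(i) $R<1$ and $\rho\le C\Gamma(R)R^3$. Then $U$ is closer to $\ee$ than to $-\ee$, so $|U-\ee|\le10\theta$ and $\theta\le R\le11\theta$. Consequently,
\[
\M(g)\le C\Gamma(R)e^{-|w|^2/2}\le C(2+|w|)^pe^{-|w|^2/2}\,\Gamma(|v-\ee|)\le CB.
\]
Again \eqref{claim} follows from \eqref{rhonu}.

(ii) $\rho R^2\le C\eta$. Since $\theta\ge\sigma/10$, we have $\rho\le Ch^{\gamma-1-2b}$. By \eqref{rhonu} and \eqref{gam},
\[
\nu(g)\rho=\rho^{1+\alpha-\beta}(\rho T)^\beta\le Ch^{(1-\beta)\gamma+3+\beta(\gamma-1)}\le Ch^{\gamma+2}.
\]
Moreover, $\ell(v)\le\theta(10+|w|)$, so $\theta^{-3}e^{-|w|^2/2}\le C\ell(v)^{-3}$. Hence $\nu(g)\M(g)\le Ch^{\gamma+2}\ell^{-3}\le Ch^2B$. This proves \eqref{claim}.
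\end{proof}

\subsection{A self-sustained lower bound}
Now fix $\ve$ as in Proposition \ref{prop:upper}. In the rest of this section, constants may depend on $\ve$. They do not depend on $t_0$, which will be a sufficiently small power of $1/2$. Define
\[
E_\pm=\Big\{(t,x):\ 0<t<t_0,\quad1\le\frac{\pm x_1}{(2t)^{b-1}}\le2,\quad\frac14\le\frac{\mp x_2}t\le\frac34,\quad|x_3|\le\frac12\Big\},
\]
and the partial densities
\[
\rho_\pm(f)=\int_{|v\mp\ee|\le1/2}f\,dv.
\]
The set $E_\pm$ is a thin layer inside the body that moves with velocity $\pm\ee$. We call a point of $E_\pm$ \emph{hot} for $f$ if $\rho_\mp(f)\ge t^{5b-7}$ there.

\begin{lemma}\label{lem:hot}
Let $t_0$ be small. If $f\in\K_{\gamma_2}$, then almost no point of $E_\pm$ is hot. If $f\in\K_{\gamma_1}$, then at almost every hot point of $E_\pm$, the fields of $f$ satisfy
\begin{equation}\label{hot}
\rho\ge ct^{3b+1},\qquad ct^{b-2}\le\theta\le Ct^d,\qquad|U\mp\ee|\le C\theta.
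\end{equation}
\end{lemma}
\begin{proof}
Let $f\in\K_\gamma$ and $(t,x)\in E_+$. If $|v-\ee|\le t^b/2$ and $t_0$ is small, then $y=x-tv$ satisfies
\[
t\le|\bar y|\le1.8\,t,\qquad y_1\ge(1.9\,t)^{b-1},\qquad|y_3|\le3/4.
\]
By \eqref{phi}, $f(t,x,v)\ge\frac12f_0(y,v)\ge ct$ for these velocities.

Next, $h=|\bar x|+t\in[t,2t]$ and $D_-\ge x_1\ge h^{b-1}$. So \eqref{split}--\eqref{rhonu} apply to $g=hf/\ve$. We obtain
\begin{equation}\label{fields}
ct^{3b+1}\le\rho_+\le\rho\le Ct^{3b-1},\qquad\int_{|v-\ee|>t^{b-2}}\la v\ra^2f\,dv\le Ct^{\gamma-2}.
\end{equation}
In the last integral, the contribution of $\Gamma$ is at most $Ct^{2p+3(b-2)-1}$, which is negligible. For $\gamma=\gamma_2$, we get $\rho_-\le Ct^{5b-2}<t^{5b-7}$, so the point is not hot.

Let $\gamma=\gamma_1$. By \eqref{fields} and \eqref{b1},
\[
3T\le\frac1\rho\int|v-\ee|^2f\,dv\le t^{2b-4}+Ct^{\gamma_1-3b-3}\le Ct^{2d}.
\]
Since $\gamma_1-2\ge3b+2$, at least half of the mass lies in $|v-\ee|\le t^{b-2}$. Hence $|U-\ee|\le t^{b-2}+\sqrt6\,\theta$. Finally,
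\[
3\rho^2T=\frac12\iint|v-v_*|^2f(v)f(v_*)\,dvdv_*\ge\rho_+\rho_-.
\]
At a hot point, this gives $T\ge ct^{(3b+1)+(5b-7)-2(3b-1)}=ct^{2b-4}$, and \eqref{hot} follows.
\end{proof}

The Maxwellian is not monotone in $T$, and $T$ may oscillate on small scales. We therefore propagate a lower bound only outside an exceptional set. Equip $E_\pm$ with the measure $d\mm=2^{1-b}t^{-b-6}dtdx$, and define
\[
\K^*=\Big\{f\in\K_{\gamma_1}:\ \int_{E_\pm}\big(2-t^{7-5b}\rho_\mp(f)\big)_+\,d\mm\le1\ \text{ for both signs}\Big\}.
\]

\begin{proposition}\label{prop:lower}
If $t_0$ is sufficiently small, then $\K^*$ is nonempty, convex, closed under a.e.\ convergence, and invariant under $\T$.
\end{proposition}
\begin{proof}
Convexity is clear. Closedness follows from dominated convergence in $v$ and Fatou's lemma. The largest element of $\K_{\gamma_1}$, namely the minimum of its upper barriers, satisfies $\rho_\mp\ge ct^{\gamma_1}\ge2t^{5b-7}$ on $E_\pm$ by \eqref{b1}. So $\K^*$ is nonempty.

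Let $f\in\K^*$. The points of $E_+$ that are not hot for $f$ have $\mm$-measure at most $1$. By Proposition \ref{prop:upper} and symmetry, it suffices to show that
\begin{equation}\label{goal}
\rho_+(\T f)\ge2t^{5b-7}\quad\text{on }E_-,\text{ outside a set of $\mm$-measure at most }\tfrac12.
\end{equation}

\noindent$\bullet$ \textbf{Step 1: coordinates.} On both $E_+$ and $E_-$, use
\[
\xi=t-x_2,\qquad z=(\xi,x_3),\qquad\tau=\frac\xi t,\qquad\zeta=\frac{|x_1|}{(2t)^{b-1}}.
\]
We call $z$ the \emph{label} of the point. It is constant along trajectories with velocity $\ee$. A direct computation gives
\begin{equation}\label{jac}
dtdx=2^{b-1}t^{b+1}\xi^{-1}dz\,d\tau\,d\zeta,\qquad d\mm=\tau^5\xi^{-6}dz\,d\tau\,d\zeta.
\end{equation}
All labels of points of $E_-$ lie in $Z=(0,t_0)\times[-\frac12,\frac12]$. Over each $z\in Z$, the fiber of $E_+$ in the variables $(\tau,\zeta)$ is the rectangle $[\frac54,\frac74]\times[1,2]$. The fiber of $E_-$ is contained in $[\frac14,\frac34]\times[1,2]$. Both rectangles have area $1/2$.

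\noindent$\bullet$ \textbf{Step 2: removing cold labels.} Call $z\in Z$ \emph{cold} if the hot points occupy less than half of its fiber in $E_+$. By \eqref{jac},
\[
\frac14\Big(\frac54\Big)^5\int_{\rm cold}\xi^{-6}dz\le1.
\]
The points of $E_-$ with cold labels therefore have $\mm$-measure at most
\[
\frac12\Big(\frac34\Big)^5\int_{\rm cold}\xi^{-6}dz\le2\Big(\frac35\Big)^5<\frac14.
\]

\noindent$\bullet$ \textbf{Step 3: removing isolated labels.} Divide $Z$ into strips $\xi_0\le\xi<2\xi_0$, where $\xi_0\le t_0/2$ is a power of $1/2$. Over such a strip, the time is comparable to $\xi_0$ in both $E_+$ and $E_-$. By \eqref{hot}, the values of $\theta$ at the hot points of $E_+$ over the strip lie in at most $C\log(1/\xi_0)$ intervals $[\vartheta,2\vartheta)$. Here $\vartheta$ is a power of $1/2$, and
\begin{equation}\label{range}
c\xi_0^{b-2}\le\vartheta\le C\xi_0^d\le\tfrac12.
\end{equation}
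To each label $z$ that is not cold, assign the smallest $\vartheta=\vartheta(z)$ for which the hot points with $\theta\in[\vartheta,2\vartheta)$ occupy area at least $\xi_0$ in its fiber. Such a value exists by the pigeonhole principle, if $t_0$ is small.

For each $\vartheta$, tile the strip by squares of side $\vartheta\xi_0$. Let $P(z)$ be the square that contains $z$ in the tiling for $\vartheta(z)$. Call $z$ \emph{isolated} if the labels $z'\in P(z)$ with $\vartheta(z')=\vartheta(z)$ have area less than $\xi_0^6|P(z)|$.

The strip has area $\xi_0$. Summing over the squares and over $\vartheta$, we see that its isolated labels have area at most $C\xi_0^7\log(1/\xi_0)$. By \eqref{jac}, the points of $E_-$ with isolated labels have $\mm$-measure at most
\[
C\sum_{\xi_0\le t_0/2}\xi_0\log(1/\xi_0)\le\frac14,
\]
provided that $t_0$ is small.

\noindent$\bullet$ \textbf{Step 4: crossing the gap.} Let $(t,x)\in E_-$ have a label $z=(\xi,x_3)$ that is neither cold nor isolated, and put $\vartheta=\vartheta(z)$. Let $\Sigma$ be the set of hot points $(s,y)\in E_+$ with label in $P(z)$ and $\theta(s,y)\in[\vartheta,2\vartheta)$. By \eqref{jac}, its Lebesgue measure satisfies
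\[
|\Sigma|\ge ct^b\cdot\xi_0^6(\vartheta\xi_0)^2\cdot\xi_0\ge ct^{b+9}\vartheta^2.
\]
Let $(s,y)\in\Sigma$ have label $(\xi',y_3)$. Then $s\le\frac45\xi'\le\frac45\cdot\frac32\xi\le\frac9{10}t$. The velocity $v=(x-y)/(t-s)$ therefore satisfies
\[
|v-\ee|=\frac{|(x_1-y_1,\ \xi'-\xi,\ x_3-y_3)|}{t-s}\le C(t^{b-2}+\vartheta)\le C\vartheta\le\frac12.
\]
By \eqref{hot}, $|v-U(s,y)|\le C\theta(s,y)$. Hence
\[
\big(\nu(f)\M(f)\big)(s,y,v)\ge ct^{(3b+1)(1+\alpha)}\vartheta^{2\beta-3}.
\]
We integrate \eqref{Duh} over $|v-\ee|\le1/2$ and change variables from $v$ to $y=x-(t-s)v$. This gives
\begin{align*}
\rho_+(\T f)(t,x)&\ge\frac12\int_\Sigma(t-s)^{-3}\big(\nu(f)\M(f)\big)\Big(s,y,\frac{x-y}{t-s}\Big)\,dsdy\\
&\ge ct^{(3b+1)(1+\alpha)+b+6}\,\vartheta^{2\beta-1}.
\end{align*}
The function $\vartheta^{2\beta-1}$ is monotone, so it is at least its value at one end of the range \eqref{range}. By \eqref{b2}, we conclude that $\rho_+(\T f)\ge ct^{5b-8}\ge2t^{5b-7}$ if $t_0$ is small. None of the conditions imposed on $t_0$ depends on $f$. This proves \eqref{goal}.
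\end{proof}

\section{Proofs of the main theorems}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\lambda>1$, condition \eqref{small} holds on $I=[0,\infty)$ for small $\ve$. Proposition \ref{prop:fix} gives a mild solution $f\in\K$. By \eqref{C0}, it satisfies the stated bound on $\nu(f)$, and
\[
\|f^\sharp(t)-f^\sharp(s)\|\le3C_0\ve^{1+\alpha}\int_s^t\la\tau\ra^{-\lambda}d\tau,\qquad0\le s\le t.
\]
This proves \eqref{close} and \eqref{rates}. Uniqueness is Proposition \ref{prop:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Take $\phi$ from \eqref{phi}. Carry out the construction of Section \ref{S5} with a weight exponent at least as large as the given $q$. By Propositions \ref{prop:fix}, \ref{prop:upper} and \ref{prop:lower}, every sufficiently small positive multiple of $\phi$ has two mild solutions on $I$,
\[
f_1\in\K^*,\qquad f_2\in\K_{\gamma_2}.
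\]
By Lemma \ref{lem:hot}, almost no point of $E_+$ is hot for $f_2$. For $f_1$, every point of $E_+$ outside a set of finite $\mm$-measure is hot. By \eqref{jac}, $\mm(E_+\cap\{t<t'\})=\infty$ for each $t'>0$. Thus $f_1\ne f_2$ on $[0,t']$.

If $\kappa>1$, then $I=[0,\infty)$. As in the preceding proof, both solutions satisfy \eqref{close} and \eqref{rates} in the stronger norm of Section \ref{S5}, with $\lambda=\lambda_0=\kappa$. For small $\ve$, this implies the same estimates in the given norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $\sup_t\|f^\sharp(t)-f_0\|\le\delta\ve$, where $\delta$ is a small constant. For $t\ge4$ and $|x|\le t+3$, put
\[
g(y)=\ve^{-1}f\Big(t,x,\frac{x-y}t\Big).
\]
If $|y|\le1$, then $|x-y|/t\le2$. Hence $|g-\mathbf 1_{\{|y|\le1\}}|\le\delta\la y\ra^{-r}$. Since $r>5$, the fields of $g$ are within $C\delta$ of those of $\mathbf 1_{\{|y|\le1\}}$. For small $\delta$, we therefore have $\nu(g)\ge c$, and $\M(g)-g\ge c$ on $2\le|y|\le3$. A change of variables gives
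\[
\nu(f)(t,x)=\ve^\alpha t^{-\kappa}\nu(g),\qquad\M(f)(t,x,v)=\ve\M(g)(x-tv).
\]
It follows that $\nu(f)\ge c\ve^\alpha t^{-\kappa}$ for $t\ge4$ and $|x|\le t+3$, and that
\[
\partial_tf^\sharp(t,y,v)\ge c\ve^{1+\alpha}t^{-\kappa}\qquad\text{for }t\ge4,\quad2\le|y|\le3,\quad|v|\le1.
\]
If $\kappa\le1$, then $f^\sharp$ is unbounded, which is a contradiction. If $\kappa>1$ and $\ve$ is small, our assumption follows from \eqref{close}. Integrating over $(t,\infty)$, we then get $\|f_\infty-f^\sharp(t)\|\ge c\ve^{1+\alpha}t^{1-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Proposition \ref{prop:fix}, a solution exists for a time that depends only on the norm of the datum. Since $\|f(t)\|\le C\la t\ra^r\|f^\sharp(t)\|$, it suffices to bound $\|f^\sharp(t)\|$ a priori on bounded time intervals. Put
\[
j=\kappa/\alpha\in[6,8],\qquad n=j-3\alpha,\qquad Y(t)=\sup_x\big\|\la v\ra^nf(t,x,\cdot)\big\|_{L^{1/\alpha}_v}.
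\]
Since $r>j$, we have $\la v\ra^{n-r}\in L^{1/\alpha}$. So $Y$ is locally bounded on the interval of existence.

Let $S=\la U\ra+\theta$. We first prove an $L^p$ bound of the type introduced in \cite{ZH}:
\begin{equation}\label{Lp}
\rho\,\theta^{3\alpha-3}S^n\le CY.
\end{equation}
If $\theta\le\la U\ra/5$, then $\la v\ra\ge S/3$ on the ball in \eqref{half}. H\"older's inequality gives $\rho\le CYS^{-n}\theta^{3(1-\alpha)}$, which is \eqref{Lp}. Otherwise, $S\le6\theta$. Then \eqref{tail} with $V=0$ and H\"older's inequality give $\rho R^2\le CYR^{5-j}$, since $j>5$. Hence $\rho\theta^{j-3}\le CY$, and \eqref{Lp} holds again.

Let $\mathcal E(t,x)=\int\la v\ra^2f\,dv$. Since $0\le j-6\le2$, we have $\nu\theta^{-3\alpha}=(\rho\theta^{j-6})^\alpha\le\mathcal E^\alpha$. Thus \eqref{Lp} implies
\begin{equation}\label{Lp2}
\nu(f)\le CY^\alpha,\qquad\la v\ra^n\nu(f)\M(f)\le C\nu\rho\theta^{-3}S^n\le CY\mathcal E^\alpha.
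\end{equation}
By the conservation of mass and energy,
\[
\big\|\mathcal E(s,x-(t-s)v)^\alpha\big\|_{L^{1/\alpha}_v}=(t-s)^{-3\alpha}\|f_0\|_{L^1_2}^\alpha.
\]
Minkowski's inequality in \eqref{Duh} now yields
\[
Y(t)\le C\|f_0\|+C\|f_0\|_{L^1_2}^\alpha\int_0^t(t-s)^{-3\alpha}Y(s)\,ds.
\]
Because $3\alpha<1$, we can multiply by $e^{-Lt}$ and absorb the integral, with $L$ large in terms of $\|f_0\|_{L^1_2}$. This gives $Y(t)\le C\|f_0\|e^{Lt}$. Finally, \eqref{Duh}, \eqref{Lp2} and \eqref{disp} with $\lambda=\lambda_0$ give
\[
\|f^\sharp(t)\|\le\|f_0\|+C\int_0^tY(s)^\alpha\|f^\sharp(s)\|\,ds.
\]
Gronwall's inequality provides the required bound. Uniqueness follows from Proposition \ref{prop:uniq}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKLY} G.-C. Bae, G. Ko, D. Lee and S.-B. Yun, Large amplitude problem of BGK model: relaxation to quadratic nonlinearity, \emph{SIAM J. Math. Anal.} 58 (2026), 1530--1570.
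\bibitem{BGGL} C. Bardos, I. M. Gamba, F. Golse and C. D. Levermore, Global solutions of the Boltzmann equation over $\R^D$ near global Maxwellians with small mass, \emph{Comm. Math. Phys.} 346 (2016), 435--467.
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, A model for collision processes in gases. I, \emph{Phys. Rev.} 94 (1954), 511--525.
\bibitem{CKP} H. Chen, C. Klingenberg and M. Pirner, BGK model for rarefied gas in a bounded domain, \emph{Math. Z.} 312 (2026), article 61.
\bibitem{CS} Y.-P. Choi and S. Song, Global large-data solutions for the BGK equation with physical collision frequency in a slab, arXiv:2610.08658.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.
\bibitem{IS} R. Illner and M. Shinbrot, The Boltzmann equation: global existence for a rare gas in an infinite vacuum, \emph{Comm. Math. Phys.} 95 (1984), 217--226.
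\bibitem{LPSY} D. Lee, Sungbin Park, S.-j. Son and S.-B. Yun, Instantaneous exponential ill-posedness of the BGK model in a half-space with inflow boundary conditions, arXiv:2610.01225.
\bibitem{LPY} D. Lee, Sungbin Park and S.-B. Yun, Ill-posedness of the Boltzmann-BGK model in the exponential class, arXiv:2408.08163.
\bibitem{Mi} S. Mischler, Uniqueness for the BGK-equation in $\R^N$ and rate of convergence for a semi-discrete scheme, \emph{Differential Integral Equations} 9 (1996), 1119--1138.
\bibitem{O} OpenAI, Nonuniqueness for the periodic hard-sphere Boltzmann equation; Nonuniqueness with local conservation for the hard-sphere Boltzmann equation, preprints (2026), github.com/openai/math.
\bibitem{PY} Sungsu Park and S.-B. Yun, The Boltzmann-BGK model with nontrivial collision frequency near vacuum, arXiv:2609.24600.
\bibitem{P} B. Perthame, Global existence to the BGK model of Boltzmann equation, \emph{J. Differential Equations} 82 (1989), 191--205.
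\bibitem{PP} B. Perthame and M. Pulvirenti, Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model, \emph{Arch. Rational Mech. Anal.} 125 (1993), 289--295.
\bibitem{Y} S.-B. Yun, Cauchy problem for the Boltzmann-BGK model near a global Maxwellian, \emph{J. Math. Phys.} 51 (2010), 123514.
\bibitem{Y2} S.-B. Yun, Cauchy problem for the Boltzmann-BGK model with physical collision frequency, preprint (2026).
\bibitem{ZH} X. Zhang and S. Hu, $L^p$ solutions to the Cauchy problem of the BGK equation, \emph{J. Math. Phys.} 48 (2007), no.~11.
\end{thebibliography}
\end{document}
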